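# Closures of configuration spaces in iterated Hilbert schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F(X,n)$ be the configuration space of $n$ points on a smooth projective variety in characteristic zero. Evain compactified $F(X,n)$ and its quotients by taking closures in products of iterated Hilbert schemes. For $n=3$, under an admissibility hypothesis, he found eleven compactifications. We remove the hypothesis and treat every $n$. For $n=3$ and $\dim X\ge2$ there are exactly fifteen closures. For $n\ge4$ there are infinitely many: away from the small diagonal, every natural modification of one fixed closure is again a closure. With one auxiliary point this holds everywhere. We deduce that $F(X,n)$ and all its quotients have smooth compactifications of this kind.

## 1. Introduction

### 1.1. Some known compactifications

Schubert and Semple compactified the space of triangles of the plane for use in enumerative geometry. Le Barz [LB] carried their construction to any smooth variety by recording the points, the doublets and the triplet in Hilbert schemes, and Keel [Kee] made it functorial. Dias and Le Barz [DLB] studied a variety of quadruples. The compactification of Fulton and MacPherson [FM] is smooth for every $n$, but in general it does not map to $\mathrm{Hilb}^n(X)$.

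Our starting point is the work of Evain [Ev], who also allowed sets of doublets, sets of sets of doublets, and so on. A finite collection $\eta$ of such *structures* defines a closure $A_\eta(X)$ in a product of schemes $\mathrm{Hilb}^{p_l}(\cdots\mathrm{Hilb}^{p_1}(X))$. The largest $l$ which occurs is the *level*. He calls $\eta$ *admissible* when the closure is cut out by certain incidence relations. His classification theorem [Ev, Theorem 1] says that for $n=3$ the admissible $\eta$ give eleven compactifications, all obtained in level at most two.

### 1.2. The problem

This theorem leaves out the non-admissible closures and every $n\ge4$. For large $n$ admissibility is a serious restriction: it already fails for the closure in $\mathrm{Hilb}^n(X)$ alone, since this scheme can be reducible. We therefore ask which compactifications are closures, whether they are finite in number, and whether a bounded level suffices.

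There is one evident constraint. A closure is built from the abstract family of algebras of rank $n$ on $\mathrm{Hilb}^n(X)$, by a rule which is defined over $\mathbb Q$ and does not involve $X$. We call such a rule a *model* $\mathbf Y$ (Definition 6), and we call the resulting compactification $\mathbf Y(X)$ *natural*. Each closure comes from a model $\mathbf A_\eta$. The problem is the converse.

### 1.3. The results

Throughout, $X$ is a smooth irreducible projective variety of dimension $d\ge1$ over an algebraically closed field $k$ of characteristic zero, and $n\ge3$. We write $E=\{1,\dots,n\}$, and $\Delta\subset X^n$ is the small diagonal $x_1=\dots=x_n$.

**Theorem 1.** *For $n=3$, every closure is isomorphic to a closure of level at most two. If $d\ge2$, there are exactly fifteen closures up to isomorphism of compactifications and renumbering of the points.*

With a fourth point the situation changes completely.

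**Theorem 2.** *For every $n\ge4$ there is an enrichment $\eta_1$ with the following property. For every model $\mathbf Y$ dominating $\mathbf A_{\eta_1}$ there is a structure $\sigma$ such that, for all $X$, the compactifications $A_{\eta_1\cup\{\sigma\}}(X)$ and $\mathbf Y(X)$ are isomorphic over $X^n\setminus\Delta$.*

**Corollary 3.** *For $n\ge4$ and every $X$, there are infinitely many non-isomorphic closures, and no bounded level produces them all.*

The small diagonal must be excluded in general (Proposition 19). This exception disappears if structures may also use one fixed auxiliary point $o$, that is, if one works in the iterated Hilbert schemes of $X\sqcup\{o\}$. We call such structures and closures *pointed*. Let $\eta_0$ be the set of all nonempty subsets of $E$. For $n=3$, $A_{\eta_0}(X)$ is the variety of Le Barz.

**Theorem 4.** *Let $\mathbf Y$ be a model dominating $\mathbf A_{\eta_0}$.*

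1. *There is a set of words $S\subset E^M$ such that, for all $X$, $\mathbf Y(X)$ is the closure of $F(X,n)$ in $\mathrm{Hilb}^{|S|}(X^M)$ under $x\mapsto\{(x_{w_1},\dots,x_{w_M}):w\in S\}$.*
2. *There is a pointed structure $\rho$ which, for all $X$, embeds $\mathbf Y(X)$ in a single iterated Hilbert scheme of $X\sqcup\{o\}$.*

*Thus the pointed closures $A_\eta$ with $\eta\supset\eta_0$ are exactly the natural compactifications whose model dominates $\mathbf A_{\eta_0}$.*

### 1.4. Application of these constructions

Evain asks [Ev, §1.4] whether iterated Hilbert schemes contain smooth compactifications of $F(X,n)$ and of $F(X,n)/S_n$ which map to $\mathrm{Hilb}^n(X)$. He proves this for $n=3$. With the auxiliary point, the answer is yes for every $n$.

**Theorem 5.** *For every subgroup $G\subset S_n$ there is a pointed structure $\sigma$ such that, for all $X$, $A_{\{E,\sigma\}}(X)$ is a smooth compactification of $F(X,n)/G$. It maps to $\mathrm{Hilb}^n(X)$, and its boundary is a simple normal crossings divisor.*

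*For $n\ge4$ there is also an unpointed closure which compactifies $F(X,n)$ and is smooth over $X^n\setminus\Delta$.*

The structure $\sigma$ is extracted from a resolution of singularities, and we give no closed formula for it. We do not decide whether an unpointed closure can be made smooth over $\Delta$ as well.

## 2. Definition of the compactifications

We describe compactifications in three ways: by closure, by models and by blowing up. Morphisms between compactifications always extend the natural map of the open parts. We say that $Y$ *dominates* $Y'$ if there is such a morphism $Y\to Y'$.

### 2.1. Definition by closure

We follow [Ev, §2.1]. A structure of empty type is an element of $E$. A structure of type $(p,\tau)$, with $p\ge2$, is a set of $p$ structures of type $\tau$. A one-element set is identified with its element. The level of a structure is the length of its type, and $2^l$ denotes the type $(2,\dots,2)$ of length $l$.

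Put $H_\emptyset=X$ and $H_{(p,\tau)}=\mathrm{Hilb}^p(H_\tau)$. For $\sigma$ of type $\tau$, write $H_\sigma=H_\tau$. Define $f_\sigma:F(X,n)\to H_\sigma$ by $f_i(x)=x_i$ and $f_\sigma(x)=\{f_{\sigma'}(x):\sigma'\in\sigma\}$.

An *enrichment* is a finite set $\eta$ of structures with $E\in\eta$. The reduced closure $A_\eta(X)$ of the image of $(f_\sigma)_{\sigma\in\eta}$ compactifies $F(X,n)/G_\eta$, where $G_\eta$ is the group of permutations fixing each member of $\eta$. A structure $\sigma$ is *regular* on an open subset $T$ of a compactification if $f_\sigma$ induces a morphism $T\to H_\sigma$.

For the pointed versions, replace $E$ by $E\sqcup\{o\}$ in the definition of structures, replace $X$ by $X\sqcup\{o\}$, and put $f_o(x)=o$. Pointed enrichments are still required to contain $E$.

### 2.2. Definition by models

Let $\mathrm{Alg}$ be the affine $\mathbb Q$-scheme of commutative unital algebras of rank $n$ with a basis [Po]. The group $GL_n$ acts on it. A matrix $g\in GL_n$ defines a basis $f_1,\dots,f_n$ of the split algebra by $f_a(i)=g_{ai}$. This identifies the open set of étale algebras with $GL_n/S_n$.

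**Definition 6.** A *model* is an integral $\mathbb Q$-scheme $\mathbf Y$ with a $GL_n$-action, a linearized ample line bundle and an equivariant projective morphism to $\mathrm{Alg}$. The inverse image of $GL_n/S_n$ is required to be identified with $GL_n/G$ for a subgroup $G\subset S_n$.

Let $\mathrm{Fr}(X)\to\mathrm{Hilb}^n(X)$ be the frame bundle of the tautological algebra. The morphism $\mathrm{Fr}(X)\to\mathrm{Alg}_k$ is smooth. Indeed, a morphism from an affine scheme to $X$ extends to any nilpotent thickening, and a deformation of a closed immersion is a closed immersion. Set
$$\mathbf Y(X)=(\mathrm{Fr}(X)\times_{\mathrm{Alg}}\mathbf Y)/GL_n .$$
This scheme is projective over $\mathrm{Hilb}^n(X)$. By smooth base change it is reduced and contains $F(X,n)/G$ as a dense open subset. If $\mathbf Y$ is smooth with simple normal crossings boundary, so is $\mathbf Y(X)$.

### 2.3. Definition by blowing up

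Let $T$ be an integral noetherian scheme and $\mathcal O=\mathcal O_T$. A *configuration* on $T$ is a finite family, indexed by a set $C$, of distinct morphisms from $T$ to a projective scheme $W$. Let $Z_C\subset T\times W$ be the reduced union of their graphs. Its algebra $\mathcal A_C$ is a subalgebra of the algebra $\mathcal O^C$ of functions on $C$. For $S\subset C$, the algebra $\mathcal A_S$ is the image of $\mathcal A_C$ in $\mathcal O^S$. For $c\ne c'$ put
$$\mathfrak d_{cc'}=\{f(c')-f(c):f\in\mathcal A_C\}.$$
This is the ideal of the locus where $c$ and $c'$ agree. The configuration is *good* if $|C|\ge2$, $\mathcal A_C$ is locally free, and every $\mathfrak d_{cc'}$ is invertible.

Suppose $\mathcal A_C$ is locally free. The words $w\in C^m$ form a configuration in $W^m$. Its scheme is the fibre power $Z_C^m$ and its algebra is $\mathcal A_C^{\otimes m}$. For $\mu=\sum\mu_w\delta_w\in\mathbb Q^{C^m}$, put $\mu(f)=\sum\mu_wf(w)$ and
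$$I_\mu=\mu(\mathcal A_C^{\otimes m})\subset\mathcal O .$$
We have $I_{\mu\otimes\nu}=I_\mu I_\nu$, $I_{\delta_c}=\mathcal O$ and $I_{\delta_{c'}-\delta_c}=\mathfrak d_{cc'}$. Our third class of compactifications consists of the blow-ups of sums of ideals $I_\mu$. After tensoring with factors $\delta_c$, all the $\mu$ in such a sum have the same degree $m$.

## 3. Properties which follow from the definitions

This section shows that closures are natural and that natural compactifications are blow-ups. It also provides two embedding lemmas. We often use the fact that a proper monomorphism is a closed immersion.

### 3.1. Comparison of the definitions

The first lemma is the usual description of a closure by flattening. For the main component of the Hilbert scheme as a blow-up, see [ES].

**Lemma 7.** *The rational map $T\dashrightarrow\mathrm{Hilb}^{|C|}(W)$ defined by a configuration is a morphism if and only if $\mathcal A_C$ is locally free. Suppose $\mathcal A_C$ is locally isomorphic to the direct sum of a free module and a given nonzero ideal sheaf $I$. Then the closure of the graph is $\mathrm{Bl}_IT$.*

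*Proof.* A flat family over $T$ is the closure of its generic fibre, which gives the first assertion. Let $T'\to T$ be birational with $T'$ integral. The algebra of the configuration on $T'$ is $\mathcal A_C\otimes\mathcal O_{T'}$ modulo torsion. It is locally free exactly when $I\mathcal O_{T'}$ is invertible. So the closure of the graph and the blow-up dominate each other. ∎

Since $\mathcal A_{\{c,c'\}}\simeq\mathcal O\oplus\mathfrak d_{cc'}$, a set $C$ of at least two regular structures of one type is good exactly when $C$ and all its pairs are regular.

**Proposition 8.** *For every enrichment $\eta$, pointed or not, there is a model $\mathbf A_\eta$ with $\mathbf A_\eta(X)=A_\eta(X)$ for all $X$.*

*Proof.* Let $\mathbf Z\to\mathrm{Alg}$ be the universal finite scheme. Repeat §2.1 with the relative Hilbert schemes of $\mathbf Z$, or of $\mathbf Z\sqcup\mathrm{Alg}$, and take the closure of the image of $GL_n$. The Grassmannian embeddings give linearized ample bundles. After base change to $\mathrm{Fr}(X)$, these relative Hilbert schemes are closed in the schemes $\mathrm{Fr}(X)\times H_\sigma$. Finally, schematic closure commutes with flat base change. ∎

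Let $\mathbf B$ be the model of the enrichment $\{E,1,\dots,n\}$. On any compactification dominating $\mathbf B(X)$, the points form a configuration indexed by $E$. Its algebra $\mathcal A$ is locally free.

**Proposition 9.** *Let $\mathbf Y$ be a model dominating $\mathbf B$. There are nonzero $\mu_1,\dots,\mu_r\in\mathbb Q^{E^m}$ such that, for all $X$, $\mathbf Y(X)$ is the blow-up of $\mathbf B(X)$ along $I=\sum I_{\mu_j}$. It is then also the blow-up along $I$ of any intermediate compactification. Conversely, blowing up $\mathbf Y(X)$ along a nonzero ideal of this form gives a natural compactification.*

*Proof.* The scheme $\mathbf B$ is finite over $\mathrm{Alg}$, hence affine. Its ring $R\subset\mathbb Q[GL_n]$ contains the functions $g_{ai}$. Take a linearized very ample bundle on $\mathbf Y$ and trivialize it equivariantly on $GL_n$. Its sections form a finitely generated $GL_n$-stable $R$-module $\mathfrak a\subset\mathbb Q[GL_n]$, and $\mathbf Y=\mathrm{Bl}_{\mathfrak a}\mathbf B$. After multiplication by a power of $\det g$, we may assume that $\mathfrak a$ is generated by homogeneous polynomials of positive degree in the $g_{ai}$.

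Write such a generator as
$$\Phi=\sum_{a,w\in E^m}c_{a,w}\prod_jg_{a_jw_j},$$
with $c_{a,w}$ invariant under simultaneous permutations of the $m$ positions. Put $\mu_a=\sum_wc_{a,w}\delta_w$ and $f_b=f_{b_1}\otimes\dots\otimes f_{b_m}$. Then
$$\Phi(hg)=\sum_{a,b}\Big(\prod_jh_{a_jb_j}\Big)\mu_a(f_b).$$
By symmetry, the coefficient of the monomial $\prod_jh_{a_jb_j}$ is a positive integer multiple of $\mu_a(f_b)$. Hence the translates of $\Phi$ span the same space as the $\mu_a(f_b)$. On the frame bundle of $\mathbf B(X)$, these functions generate $\sum_aI_{\mu_a}$. As blowing up commutes with flat base change, the first assertion follows.

The second follows from the universal property of the blow-up. The converse holds because the functions $\mu(f_b)$ generate a $GL_n$-stable ideal. ∎

### 3.2. Two embedding lemmas

**Lemma 10.** *Let $Z=\operatorname{Spec}\mathcal A$ be finite and flat of degree $n$ over $T$, and let $2\le p\le n$. The map $\mathfrak J\mapsto\mathcal A/(\mathcal O+\mathfrak J)$ is a closed immersion of $\mathrm{Hilb}^p(Z/T)$ into the Grassmannian of rank $p-1$ quotients of $\mathcal A/\mathcal O$.*

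*Proof.* The module $\mathcal A/(\mathcal O+\mathfrak J)$ is locally free of positive rank, so no nonzero scalar annihilates it. Hence $\mathfrak J=\{f:f\mathcal A\subset\mathcal O+\mathfrak J\}$ over any base, and the map is a proper monomorphism. ∎

The next lemma encodes ordered words by structures, which are unordered sets.

**Lemma 11.** *Let $C$ be a set of structures of type $\tau$ which forms a good configuration on $T$. Let $\pi,\pi'$ be regular structures of type $\tau$ whose graphs are disjoint from each other and from $Z_C$. For every $M\ge2$ there are structures $[w]$ of one type $\tau'$, for $w\in C^M$, and a closed $T$-immersion $\iota:Z_C^M\to T\times H_{\tau'}$ sending the section $w$ to $f_{[w]}$.*

*Proof.* Given pairwise disjoint closed subschemes $B_1,\dots,B_q$ of $T\times W$, taking unions embeds their fibre product in $T\times\mathrm{Hilb}^q(W)$.

Suppose that in some type we have one copy of $Z_C$ and $r\ge2$ further sections, all pairwise disjoint. Assume that all sections, including those of the copy, are given by structures. By taking pairs we obtain:

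- $r$ copies of $Z_C$, from the copy and one section;
- $\binom r2$ sections, from two sections;
- one more section, from a pair $\{c,c'\}$ inside the copy, which is regular because $C$ is good.

These subschemes are pairwise disjoint, because their doublets meet different sets of the previous subschemes. Keep one copy and replace each other copy by one of its sections. This replaces $r$ by $r(r+1)/2>r$. After enough steps we have $M$ disjoint copies, and we take their union in $\mathrm{Hilb}^M$. ∎

We will use the following complement. Suppose that $Z_C,\pi,\pi'$ lie in three disjoint open and closed pieces of $H_\tau$. Suppose also that the first piece is a product $X\times W_0$, in which $C$ is the configuration $(x_i,s)_{i\in E}$ for some $s:T\to W_0$. These properties persist at each step of the proof. Hence $\iota$ has the form $z\mapsto(z,s')$ in an open and closed piece $X^M\times W'$ of $H_{\tau'}$, for some $s':T\to W'$.

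## 4. Study and classification of the compactifications

We first settle $n=3$. We then prove the central result, that every blow-up along a sum of ideals $I_\mu$ is produced by a set of words. Theorems 4 and 2 follow by encoding the words as structures.

### 4.1. The case $n=3$

For $\{i,j,k\}=E$ put
$$p_i^0=i,\qquad p_i^{l+1}=\{p_j^l,p_k^l\},\qquad t^l=\{p_1^l,p_2^l,p_3^l\}.$$
These are all the structures. Those of level at most two are
$$x_i=p_i^0,\qquad d_i=p_i^1,\qquad e_i=p_i^2,\qquad t=t^0,\qquad t'=t^1 .$$
By Lemma 10, the doublets of the universal triplet form a closed subscheme of a $\mathbb P^1$-bundle $P$ over $\mathrm{Hilb}^3(X)$. We may therefore regard $d_i,e_i,t'$ as relative divisors of degrees $1,2,3$ on $P$.

**Lemma 12.** *For $l\ge2$ we have $A_{\{t,t^l\}}\simeq A_{\{t,t'\}}$. For $l\ge3$ we have $A_{\{t,p_i^l\}}\simeq A_{\{t,t',d_i\}}$.*

*Proof.* Let $Z$ be a relative divisor of degree three in a $\mathbb P^1$-bundle over any $k$-scheme. Locally $Z=\operatorname{Spec}\mathcal O[z]/(q)$ with $q=z^3-s_1z^2+s_2z-s_3$. A point $w$ of $Z$ has the residual doublet
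$$q(z)/(z-w)=z^2+(w-s_1)z+(w^2-s_1w+s_2).$$
This defines an isomorphism $Z\simeq\mathrm{Hilb}^2(Z)$.

Start with $Z=t'$ and iterate. We obtain flat families $t^l\simeq t'$ for all $l\ge1$, in which $p_i^l$ corresponds to $d_i$. This gives proper surjections $A_{\{t,t'\}}\to A_{\{t,t^l\}}$ and $A_{\{t,t',d_i\}}\to A_{\{t,p_i^l\}}$. The targets are reduced, so it suffices to show that these are monomorphisms.

Let $D\subset Z$ be flat of degree at least two. The algebra of the family of doublets parametrized by $D$ has basis $w^a,w^az$, with $a<\deg D$. In this basis, $z^2$ has coefficient $-1$ on $wz$. So $1,z,z^2$ are linearly independent, and the schematic image of the family in $Z$ is all of $Z$.

Hence, on points with values in any scheme, $t^l$ determines $t^{l-1}$ for $l\ge2$, and $p_i^l\subset t^{l-1}$ determines $t^{l-2}$ for $l\ge3$. In both cases we recover $t'$. The isomorphisms above are then known, and $p_i^l$ gives $d_i$. ∎

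This proves the first assertion of Theorem 1. Say that a set of structures *determines* $\sigma$ if $\sigma$ is regular on every closure on which they are regular.

**Lemma 13.** *Let $\{i,j,k\}=E$.*

1. *Any two members of $\{d_j,d_k,e_i\}$ determine the third. The same holds for $\{d_i,e_i,t'\}$.*
2. *The set $\{e_1,e_2,e_3\}$ determines $d_i$.*
3. *Each of $\{d_i\}$, $\{e_i\}$ and $\{x_j,x_k\}$ determines $x_i$.*

*Proof.* (1) We have $e_i=d_j+d_k$ and $t'=d_i+e_i$. Sums of relative divisors on $P$, and their effective differences, are relative divisors.

(2) Choose locally an affine coordinate $u$ on $P$ with no pole on $e_1,e_2,e_3$. Then
$$2u(d_i)=\mathrm{tr}_{e_j}u+\mathrm{tr}_{e_k}u-\mathrm{tr}_{e_i}u .$$

(3) For $f$ in the tautological algebra,
$$f(x_i)=\mathrm{tr}_tf-\mathrm{tr}_{d_i}f=(\mathrm{tr}_{d_j}f+\mathrm{tr}_{d_k}f)-\mathrm{tr}_tf=\mathrm{tr}_tf-f(x_j)-f(x_k).$$
The sum in parentheses is the trace along $e_i$ of the function $D\mapsto\mathrm{tr}_Df$. So in each case $f(x_i)$ is a regular function. ∎

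*End of the proof of Theorem 1.* We may assume that $\eta$ has level at most two and is closed under the rules of Lemma 13. Let $D$ be the set of its members among the seven structures $d_i,e_i,t'$.

Up to renumbering, two of these structures generate $\{d_2,d_3,e_1\}$, $\{d_1,e_1,t'\}$ or $\{e_1,e_2\}$. Adding any other of the seven to one of these sets generates all seven. Rule (3) then leaves the following fifteen cases.

| $D$ | Points $x_i$ in $\eta$ | Number of cases |
|---|---|---|
| $\emptyset$ | none, $x_1$, or all | 3 |
| $\{t'\}$ | none, $x_1$, or all | 3 |
| $\{d_1\}$ | $x_1$, or all | 2 |
| $\{e_1\}$ | $x_1$, or all | 2 |
| $\{d_1,e_1,t'\}$ | $x_1$, or all | 2 |
| $\{d_2,d_3,e_1\}$ | all | 1 |
| $\{e_1,e_2\}$ | all | 1 |
| all seven | all | 1 |

Within one row, the cases have different groups $G_\eta$. To distinguish the rows for $d\ge2$, we show that none of the seven structures outside $D$ is regular on $A_\eta$.

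In a coordinate plane, shrink homothetically a triangle whose sides have three given distinct directions. The triplet tends to the first infinitesimal neighbourhood of the origin in the plane, and the doublets tend to the three directions. So every $(d_1,d_2,d_3)\in(\mathbb P^1)^3$ occurs above this triplet. The points $x_i$ are constant on this fibre. A structure regular on $A_\eta$ must therefore be a function, on $(\mathbb P^1)^3$, of the members of $D$.

- Moving $d_1$ preserves exactly $d_2,d_3,e_1$.
- Exchanging $d_2$ and $d_3$ preserves exactly $d_1,e_1,t'$.
- Replacing $(a,a,b)$ by $(b,b,a)$ preserves exactly $e_1,e_2$.

The other proper sets $D$ are intersections of renumberings of these three sets. ∎

This argument only uses that the characteristic is different from two.

### 4.2. Realization of a blow-up by a set of words

**Proposition 14.** *Let $C$ be a finite set with $|C|\ge2$, and let $\mu_1,\dots,\mu_r\in\mathbb Q^{C^m}$ be nonzero. There are $M\ge2$ and $S\subset C^M$ such that, for every good configuration indexed by $C$, the module $\mathcal A_S$ is locally isomorphic to the direct sum of a free module and $\sum I_{\mu_j}$.*

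The proof is local on $T$, and $S$ is defined combinatorially. We need two lemmas. The first lets us adjoin very small functions to an algebra, at the cost of extra summands which can be described exactly.

Fix a nonempty list of pairs $(c_\ell,c'_\ell)_{1\le\ell\le h}$ of distinct elements of $C$. Let $\varepsilon_\ell$ generate $\mathfrak d_{c_\ell c'_\ell}$ and put $\theta=\prod\varepsilon_\ell$. Let $\mathcal D=\mathcal A_C^{\otimes q}$. Let $\Theta$ be a finite set, whose elements we call *tags*, and let $\Sigma$ be a set of pairs $(y,e)$ with $y\in C^q$ and $e\subset\Theta$.

For a tag $a$, let $1_a$ be the function on $\Sigma$ equal to $1$ if $a\in e$ and to $0$ otherwise. Let $\mathcal R\subset\mathcal O^\Sigma$ be the algebra generated by the image of $\mathcal D$ and the functions $\theta1_a$. For $J\subset\Theta$, let $\mathcal R_J$ be its restriction to
$$\Sigma_J=\{(y,e)\in\Sigma:J\subset e\}.$$

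**Lemma 15.** *There is a set $S\subset C^{q+h|\Theta|}$, depending only on the list and on $\Sigma$, such that $\mathcal A_S$ is locally the direct sum of $\mathcal R$ and of copies of the $\mathcal R_J$ with $J\ne\emptyset$.*

*Proof.* Consider the cube $Q=\prod_\ell\{c_\ell,c'_\ell\}$, its vertex $*=(c_\ell)_\ell$, and $Q'=Q\setminus\{*\}$. Let $z_\ell$ be the function equal to $0$ or $\varepsilon_\ell$ according as the $\ell$-th letter is $c_\ell$ or $c'_\ell$. The products $z_L=\prod_{\ell\in L}z_\ell$, for $L\subset\{1,\dots,h\}$, form a basis of $\mathcal A_Q$. Since
$$\theta1_{Q'}=\theta-\prod_\ell(\varepsilon_\ell-z_\ell),$$
another basis consists of $1$, $\theta1_{Q'}$ and the $z_L$ with $L$ nonempty and proper. All its members except $1$ vanish at $*$. So, over the function field of $T$, the constant function and these $z_L$ form a basis of the functions on $Q'$.

Let $S$ be the set of $(y,(v_a)_a)\in C^q\times Q^\Theta$ such that $(y,\{a:v_a\ne*\})\in\Sigma$. It maps onto $\Sigma$, with fibre $(Q')^e$ above $(y,e)$. The module $\mathcal A_S$ is spanned by the products of an element of $\mathcal D$ with one basis element for each tag.

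Group these products according to the set $J$ of tags at which some $z_{L_a}$ is chosen, and according to the family $(L_a)_{a\in J}$. The function $\prod_{a\in J}z_{L_a}(v_a)$ vanishes on the fibres outside $\Sigma_J$ and is nonzero on each fibre over $\Sigma_J$. The remaining factors span $\mathcal R_J$, since $1_a=1$ on $\Sigma_J$ for $a\in J$. So each group spans a copy of $\mathcal R_J$.

On the fibre above $(y,e)$, the functions $\prod_{a\in J}z_{L_a}(v_a)$ with $J\subset e$ are linearly independent. Hence the sum is direct. The case $J=\emptyset$ occurs once and gives $\mathcal R$. ∎

The second lemma is a version, for finite flat schemes, of the Čech complex of partial diagonals used by Scala [Sc]. Put $V=C^m$, $\mathcal B=\mathcal A_C^{\otimes m}$ and $\mathcal D=\mathcal B^{\otimes p}$, so that $\mathcal D$ is the algebra of $V^p$. Let $\mathcal D_{ij}$ be the algebra of $\{y\in V^p:y_i=y_j\}$. For $i\ne j$ it is isomorphic to $\mathcal B^{\otimes(p-1)}$.

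**Lemma 16.** *The map*
$$\delta:\mathcal D^p\to\bigoplus_{i<j}\mathcal D_{ij},\qquad(H_j)\mapsto(H_i-H_j),$$
*has locally free cokernel. Its kernel consists of the families $H_j(y)=\varphi(y_j;y)$ with $\varphi\in\mathcal B\otimes\mathcal D$.*

*Proof.* Regard multiplication $\mathcal B\otimes\mathcal B\to\mathcal B$ as a complex in degrees $0,1$ of modules over the first factor. This map is a split surjection. Hence the $p$-th tensor power of the complex over $\mathcal B$ is split exact in positive degrees. Its terms are locally free over $\mathcal O$ and, up to signs, it begins
$$\mathcal B\otimes\mathcal D\longrightarrow\mathcal D^p\xrightarrow{\ \delta\ }\bigoplus_{i<j}\mathcal D_{ij}\longrightarrow\cdots .$$
The first map sends $\varphi$ to $(\varphi(y_j;y))_j$. ∎

*Proof of Proposition 14.*

**Step 1: reductions.** Choose $c\ne c'$ and put
$$\mu=\sum_j\mu_j\otimes\delta_c^{\otimes(j-1)}\otimes(\delta_{c'}-\delta_c)\otimes\delta_c^{\otimes(r-j)} .$$
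Then $I_\mu=\mathfrak d_{cc'}\sum I_{\mu_j}$, which is locally isomorphic to $\sum I_{\mu_j}$. So it suffices to treat one nonzero $\mu$, whose degree we again call $m$. After multiplying it by a positive integer, write
$$\mu=\sum_{j=1}^ps_j\delta_{b_j},\qquad s_j=\pm1,\quad b=(b_1,\dots,b_p)\in V^p,\quad p\ge2 .$$

Choose the list so that it contains every pair of elements of $C$ exactly $m$ times. For $c\ne c'$, some local element of $\mathcal A_C$ vanishes at $c'$ and takes at $c$ a value generating $\mathfrak d_{cc'}$. Products of such elements show that $\theta$ times the indicator function of any word of $V$ lies in $\mathcal B$. In particular $\theta\in I_\mu$.

**Step 2: the set $\Sigma$.** Take $3p$ tags $\alpha_j,\beta_j,\gamma_j$. We define a graph on the tags and attach a subset $V_e\subset V^p$ to each edge $e$.

- The *full* edges are the $\{\alpha_j,\beta_j\}$, the $\{\gamma_j,\beta_j\}$ with $s_j=1$, and the $\{\gamma_j,\alpha_j\}$ with $s_j=-1$. For these, $V_e=V^p$.
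- The other edges are the $\{\alpha_i,\beta_j\}$ with $i<j$. For these, $V_e=\{y:y_i=y_j\}$.

Every tag lies on a full edge. Put
$$\Sigma^0=\{(y,\emptyset):y\in V^p\}\cup\{(y,e):e\text{ an edge},\ y\in V_e\},$$
$$\omega=(b,\{\gamma_1,\dots,\gamma_p\}),\qquad\Sigma=\Sigma^0\cup\{\omega\}.$$
By Lemma 15, it suffices to prove that $\mathcal R$ is locally the sum of a free module and $\theta I_\mu$, and that $\mathcal R_J$ is locally free for $J\ne\emptyset$.

**Step 3: the restriction $\mathcal R^0$ of $\mathcal R$ to $\Sigma^0$.** Let $\mathcal D_e$ be the algebra of $V_e$, and let $\mathcal F=\bigoplus_e\mathcal D_e$. Define
$$\partial:\mathcal D^\Theta\to\mathcal F,\qquad(\partial H)_e=(H_a+H_{a'})|_{V_e}\quad\text{for }e=\{a,a'\}.$$
The $H_{\alpha_j}$, together with the components of $\partial H$ on the full edges, form a system of coordinates on $\mathcal D^\Theta$. On the other edges,
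$$H_{\alpha_i}+H_{\beta_j}=(H_{\alpha_i}-H_{\alpha_j})+(H_{\alpha_j}+H_{\beta_j}).$$
Hence $\operatorname{coker}\partial\simeq\operatorname{coker}\delta$ is locally free. By Lemma 16, $\ker\partial$ consists of the families
$$H_{\alpha_j}=\varphi(y_j;y),\qquad H_{\beta_j}=-\varphi(y_j;y),\qquad H_{\gamma_j}=s_j\varphi(y_j;y).\tag{1}$$

Let $\mathcal N=\operatorname{im}\partial$. On $\Sigma^0$, a product of two distinct functions $1_a$ is zero or the indicator function of one edge, and a product of three distinct ones is zero. Therefore
$$\mathcal R^0=\mathcal D\oplus\theta(\mathcal N+\theta\mathcal F).$$
As $\mathcal N$ is locally a direct summand of $\mathcal F$, this module is locally free.

**Step 4: the point $\omega$.** The kernel of $\mathcal R\to\mathcal R^0$ is isomorphic to the ideal $\mathfrak J$ of values at $\omega$ of the functions vanishing on $\Sigma^0$. By Step 3, $\mathcal R\simeq\mathcal R^0\oplus\mathfrak J$ locally. Write such a function as
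$$g=H_\emptyset+\theta\sum_a1_aH_a+\sum_{|J|\ge2}\theta^{|J|}H_J\prod_{a\in J}1_a ,$$
with coefficients in $\mathcal D$, and put $H=(H_a)_a$. Vanishing on $\Sigma^0$ gives $H_\emptyset=0$ and $\partial H\in\mathcal N\cap\theta\mathcal F=\theta\mathcal N$. So $H$ is congruent modulo $\theta$ to a family (1). It follows that
$$g(\omega)\equiv\theta\sum_js_j\varphi(b_j;b)=\theta\,\mu\big(\varphi(\,\cdot\,;b)\big)\pmod{\theta^2}.$$
Since $\theta\in I_\mu$, we get $\mathfrak J\subset\theta I_\mu$.

Conversely, let $f\in\mathcal B$ and take the family (1) with $\varphi=f\otimes1$. The function $\theta\sum1_aH_a$ vanishes on $\Sigma^0$ and has value $\theta\mu(f)$ at $\omega$. Thus $\mathfrak J=\theta I_\mu$.

**Step 5: the other summands.** Let $J\ne\emptyset$ with $\Sigma_J\ne\emptyset$. There are four cases.

- If $J$ is an edge $e$, then $\mathcal R_J=\mathcal D_e$.
- If $J$ consists of at least two tags $\gamma_j$, then $\Sigma_J=\{\omega\}$ and $\mathcal R_J=\mathcal O$.
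- If $J=\{\gamma_j\}$, then $\Sigma_J$ is a copy of $V^p$ together with $\omega$. The algebra $\mathcal R_J$ is generated by $\mathcal D$ and by $\theta$ times the indicator function of $\omega$. So $\mathcal R_J\simeq\mathcal D\oplus\mathcal O$.
- If $J=\{a\}$ with $a=\alpha_j$ or $a=\beta_j$, then $\mathcal R_J=\mathcal N_a+\theta\mathcal F_a$. Here $\mathcal F_a=\bigoplus_{e\ni a}\mathcal D_e$ and $\mathcal N_a$ is the diagonal image of $\mathcal D$. One of these edges is full, so $\mathcal N_a$ is a direct summand of $\mathcal F_a$.

In each case $\mathcal R_J$ is locally free. ∎

### 4.3. The pointed case: proof of Theorem 4

Let $T=A_{\eta_0}(X)$. The configuration $E$ is good on $T$. By Propositions 9 and 14 and Lemma 7, there is a set $S_0\subset E^{M_0}$, independent of $X$, such that $\mathbf Y(X)$ is the closure of $F(X,n)$ in
$$\mathrm{Hilb}^{|S_0|}(X^{M_0})\times\prod_{\emptyset\ne J\subset E}\mathrm{Hilb}^{|J|}(X).$$
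Put $S=S_0\times\prod_JJ\subset E^M$. Taking the product of the subschemes maps the displayed scheme to $\mathrm{Hilb}^{|S|}(X^M)$. This map is a proper monomorphism, since each factor is the schematic image of the product under a projection. This proves (1).

Now consider the following pointed structures of type $(2,2)$:
$$C=\big\{\{\{i,o\},\{1,2\}\}:i\in E\big\},\qquad\pi=\{\{1,2\},\{1,3\}\},\qquad\pi'=\{\{1,o\},\{2,o\}\}.$$
They lie respectively in the three pieces of
$$\mathrm{Hilb}^2(\mathrm{Hilb}^2(X\sqcup\{o\}))=(X\times\mathrm{Hilb}^2X)\sqcup\mathrm{Hilb}^2(\mathrm{Hilb}^2X)\sqcup\mathrm{Hilb}^2X .$$
The configuration $C$ is $(x_i,f_{\{1,2\}})_{i\in E}$, so it is good on $T$. The structure $\pi'$ is regular because $\{1,2\}$ is. The structure $\pi$ is regular by Lemma 13(1), applied to the first three points.

Apply Lemma 11 and put $\rho=\{[w]:w\in S\}$. By the complement to that lemma, $f_\rho$ extends to the composite
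$$\mathbf Y(X)\to\mathrm{Hilb}^{|S|}(X^M)\times W'\to\mathrm{Hilb}^{|S|}(X^M\times W')\subset H_\rho .$$
Both arrows are closed immersions, which proves (2). In particular $\mathbf Y(X)=A_{\eta_0\cup\{\rho\}}(X)$. The converse is Proposition 8. ∎

### 4.4. The case $n\ge4$: proof of Theorem 2

Without the point $o$, we must construct the disjoint structures required by Lemma 11.

**Lemma 17.** *There are five structures $\chi_1,\dots,\chi_5$ of some type $2^l$ with the following property. On any closure where they and the points are regular, their graphs are pairwise disjoint over $X^n\setminus\Delta$.*

*Proof.* For $\sigma$ of type $2^l$, let $\deg\sigma\in\mathbb Z^E$ count the occurrences of each point. Iterated Hilbert–Chow morphisms and addition of cycles give a morphism $H_\sigma\to\mathrm{Sym}^{2^l}X$. It sends $f_\sigma(x)$ to $\sum_i(\deg\sigma)_i\,x_i$.

Let $D_l$ be the set of vectors which are the degree of at least three structures of type $2^l$. Taking pairs shows that $D_l+D_l\subset D_{l+1}$. The three partitions of $\{1,2,3,4\}$ into two pairs show that $v_0=\delta_1+\delta_2+\delta_3+\delta_4$ lies in $D_2$. Pairing these three structures with $\{\{i,j\},\{i,k\}\}$ gives $v_0+2\delta_i+\delta_j+\delta_k\in D_3$. So for each $j\ne1$ there are $v_j,v'_j\in D_3$ with $v_j-v'_j=\delta_1-\delta_j$.

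Choose $h$ with $2^h\ge4(n-1)$. For $0\le a\le4$, add up $a$ copies of each $v_j$ and $4-a$ copies of each $v'_j$. Complete the sum to $2^h$ terms with a fixed element of $D_3$. We obtain five vectors $v+au\in D_{3+h}$, where $u=(n-1,-1,\dots,-1)$.

No nonempty proper set of coordinates of $u$ has sum zero. So the five corresponding cycles are distinct unless all the $x_i$ coincide. ∎

For $0\le j\le l$, let $C_j$ be the set of all structures of type $2^j$. Let $C=C_{l+1}$ be the set of pairs of elements of $C_l$ which contain $\chi_1$ or $\chi_2$. Let $\eta_1$ consist of $\eta_0$, all structures of type $2^j$ with $j\le l+2$, and the structure $C$. Let $T$ be the part of $A_{\eta_1}(X)$ over $X^n\setminus\Delta$.

Then $C$ is good on $T$, and Lemma 11 applies with $\pi=\{\chi_3,\chi_4\}$ and $\pi'=\{\chi_3,\chi_5\}$. It remains to recover the ideals $I_\mu$ of the configuration $E$ from the configuration $C$.

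**Lemma 18.** *There is a $\mathbb Q$-linear map $\mathbb Q^E\to\mathbb Q^C$, independent of $X$, which induces a locally split injection $\mathcal A\to\mathcal A_C$ on $T$.*

*Proof.* For $0\le j\le l$, regard $C_{j+1}$ as the edge set of a graph on $C_j$. Send a function $f$ on $C_j$ to the function $\tilde f(\{w,w'\})=f(w)+f(w')$. Since the trace is a regular function on $\mathrm{Hilb}^2(Z_{C_j}/T)$, this maps $\mathcal A_{C_j}$ into $\mathcal A_{C_{j+1}}$. We construct a retraction near any point of $T$.

Partition $C_j$ into classes $\kappa$ of structures having the same value at that point. Nearby, $\mathcal A_{C_j}=\prod_\kappa\mathcal A_\kappa$. There are at least two classes, for otherwise $\chi_1$ and $\chi_2$ would have the same cycle. For each $\kappa$, some vertex $c\notin\kappa$ is adjacent to all of $\kappa$. Indeed the graph is complete for $j<l$, and for $j=l$ we can take $c=\chi_1$ or $c=\chi_2$.

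Every vertex lies on a triangle, so $f(c)$ is a rational linear combination of values of $\tilde f$. The configuration $\{\{w,c\}:w\in\kappa\}$ has algebra $\mathcal A_\kappa$, because $c$ is disjoint from $\kappa$. Restricting $\tilde f$ to it and subtracting $f(c)$ gives $f|_\kappa$. These operations are defined on all of $\mathcal A_{C_{j+1}}$, and they give the retraction. Now compose the maps for $j=0,\dots,l$. ∎

Let $K$ be the function field of $T$ and $N=|C|$. The transpose of the map of Lemma 18 sends $\mathcal A_C^\vee\subset K^C$ onto $\mathcal A^\vee\subset K^E$. For any locally free $\mathcal E\subset K^r$ of rank $r$, the exterior product maps $\mathcal E^{\otimes(r-1)}$ onto $\det(\mathcal E)\,\mathcal E^\vee$.

Apply this first to $\mathcal A_C$ and then to $\mathcal A^\vee$. With $s=(N-1)(n-1)$, we obtain a linear map $\lambda:(\mathbb Q^C)^{\otimes s}\to\mathbb Q^E$, independent of $X$, such that
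$$\lambda(\mathcal A_C^{\otimes s})=\mathcal L\,\mathcal A$$
for an invertible fractional ideal $\mathcal L$. Hence $I_{\mu\circ\lambda^{\otimes m}}=\mathcal L^mI_\mu$ for every $\mu\in\mathbb Q^{E^m}$.

By Proposition 9, the part of $\mathbf Y(X)$ over $T$ is the blow-up of an ideal $\sum I_{\mu_j}$. It is therefore also the blow-up of $\sum I_{\mu_j\circ\lambda^{\otimes m}}$. Apply Proposition 14 to this last ideal to obtain $S\subset C^M$, and put $\sigma=\{[w]:w\in S\}$. By Lemma 11, the configuration $\sigma$ has algebra $\mathcal A_S$. Lemma 7 completes the proof of Theorem 2. ∎

*Proof of Corollary 3.* Finitely many closures are always dominated by a single one, and there are finitely many structures of bounded level. So it suffices to show that no closure $A$ dominates all closures.

If $A$ did, then by Theorem 2 every ideal $\mathfrak d_{12}^N+\mathfrak d_{13}$ would be invertible on $A$ over $X^n\setminus\Delta$. Take a smooth locally closed curve $\Gamma\subset X$, a point $0\in\Gamma$, and distinct fixed points $x_4,\dots,x_n$ different from $0$. The rational map
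$$\Gamma\times\Gamma\dashrightarrow A,\qquad(u,v)\mapsto(0,u,v,x_4,\dots,x_n),$$
is resolved by finitely many point blow-ups. In local coordinates at the origin, our ideals pull back to $(u^N,v)$. This ideal becomes invertible only after at least $N$ point blow-ups, which is a contradiction for large $N$. ∎

### 4.5. The small diagonal

The following result shows that Theorem 2 cannot be extended over $\Delta$, and that the auxiliary point cannot be omitted from Theorem 4(2).

**Proposition 19.** *If $d\ge n-1$, the ideal $\mathfrak d_{12}+\mathfrak d_{13}^2$ is not invertible on any unpointed closure which maps to $X^n$.*

*Proof.* Choose formal coordinates $y_1,\dots,y_d$ at a point of $X$, and let $T=\operatorname{Spec}k[[u,v]]$. Let $x_1$ be the origin. Let $x_{i+1}$ be the point of the $i$-th axis with coordinate $\varepsilon_i$, where $\varepsilon_1=uv$ and $\varepsilon_2=\dots=\varepsilon_{n-1}=v$. The algebra $\mathcal A$ is free with basis $1,y_1,\dots,y_{n-1}$, because $y_i^2=\varepsilon_iy_i$ and $y_iy_j=0$ for $i\ne j$.

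At the generic point of $T$, Lemma 10 sends a subset $J\subset E$ with $|J|\ge2$ to the space of linear forms in $y_1,\dots,y_{n-1}$ which are constant on $J$. This space does not depend on $v$. So every structure other than a point defines a $k((u))$-point of an iterated Hilbert scheme of a Grassmannian. That point extends over $k[[u]]$, hence over $T$. By density, the extension lies in the corresponding iterated relative Hilbert scheme of $Z_E$, which is closed by Lemma 10.

Thus $T$ maps to every unpointed closure. The ideal pulls back to $(uv,v^2)$, which is not principal. ∎

## 5. Quotients by the natural actions

We prove Theorem 5. We resolve the quotient first, realize its normalized cover by Theorem 4, and then descend by recording orbits in a Hilbert scheme. The last step is the idea behind the $G$-Hilbert scheme of Ito and Nakamura, and behind Evain's description of quotients for $n=3$.

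The group $G$ acts on $\mathbf A_{\eta_0}$ over $\mathrm{Alg}$, and this action commutes with $GL_n$. Functorial resolution and principalization in characteristic zero [Ko, Chapter 3] give a sequence of blow-ups with $GL_n$-stable centres
$$\mathbf N\to\mathbf A_{\eta_0}/G .$$
It is an isomorphism over the open orbit, and $\mathbf N$ is smooth with simple normal crossings boundary.

Let $\mathbf Y$ be the normalization of $\mathbf N$ in the function field of $GL_n$. Linearized ample bundles pass to finite quotients, to equivariant blow-ups and to finite covers. So $\mathbf N$ and $\mathbf Y$ are models. Moreover $\mathbf Y$ dominates $\mathbf A_{\eta_0}$, because $\mathbf Y$ is normal and $\mathbf A_{\eta_0}$ is finite over its quotient.

The finite morphism $\mathbf Y\to\mathbf N$ is étale outside a normal crossings divisor. By Abhyankar's lemma [SGA1, XIII, §5], it is étale locally a disjoint union of quotients of Kummer covers. Its algebra is therefore locally a direct summand of a free module, so the morphism is flat.

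Put $Y=\mathbf Y(X)$ and $N=\mathbf N(X)$. Then $N$ is smooth with simple normal crossings boundary, and $Y\to N$ is finite and flat of degree $|G|$. Its fibres define a morphism $N\to\mathrm{Hilb}^{|G|}(Y)$. This is a monomorphism because $Y\to N$ is faithfully flat, so it is a closed immersion.

By Theorem 4, a pointed structure $\rho$ embeds $Y$ in $H_\rho$. We obtain a closed immersion $N\to\mathrm{Hilb}^{|G|}(H_\rho)$. On $F(X,n)/G$ it is the map $f_\sigma$ attached to the orbit $\sigma=\{g\rho:g\in G\}$. Since $N$ also maps to $\mathrm{Hilb}^n(X)$, we have $N=A_{\{E,\sigma\}}(X)$.

For the last assertion of Theorem 5, apply Theorem 2 to an equivariant resolution of $\mathbf A_{\eta_1}$. ∎

## 6. Comparison with the classical constructions

### 6.1. The varieties of triplets

Eleven cases of the table in §4.1 are the admissible compactifications of [Ev]. The last row is the variety of Le Barz. The four additional closures contain all three points and have
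$$D=\emptyset,\qquad\{t'\},\qquad\{e_1\},\qquad\{e_1,e_2\}.$$
For a surface, the first is the isospectral Hilbert scheme of Haiman [Ha]. For $d\ge2$ the last is not normal. Indeed, the variety of Le Barz maps to it by a finite birational morphism which identifies the points $(a,a,b)$ and $(b,b,a)$ of §4.1.

### 6.2. The Fulton–MacPherson compactification

By its definition in [FM], the variety $X[n]$ is the blow-up of $X^n$ along
$$\prod_{|J|\ge2}\ \sum_{\substack{i,j\in J\\ i<j}}\mathfrak d_{ij}.$$
This is a sum of ideals $I_\mu$. By Proposition 9 and Theorem 4, the closure of $F(X,n)$ in $X[n]\times A_{\eta_0}(X)$ is a pointed closure. More generally, any model can be replaced by the closure of the image of $GL_n$ in its fibre product with $\mathbf A_{\eta_0}$. So every natural compactification is dominated by a pointed closure.
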